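# A short proof of the Hao–Zhang theorem on SDEs with supercritical distributional drifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao and Zhang constructed weak solutions and almost sure Markov processes for $dX=b(t,X)\,dt+\sqrt2\,dW$ when $b\in L^q_TH^\alpha_p$ is divergence-free and $d/p+2/q<2+\alpha$. We give a short proof of their whole theorem, including the endpoints $p=\infty$ and $q=2$. It rests on the energy identity and on one estimate for additive functionals whose constant does not depend on the drift. The same proof gives existence for every initial law.

## 1. The theorem

Fix $d\ge2$ and $T>0$, and write $L^q_TE=L^q(0,T;E)$. As in [HZ], $H^\alpha_p$ is the Bessel potential space on $\mathbb R^d$ for $-1<\alpha\le0$, and $H^{-1}_p$ is the dual of $W^{1,p'}$. The spaces $H^k$ are the usual $L^2$ Sobolev spaces. Throughout we assume
$$
\alpha\in[-1,0],\quad p,q\in[2,\infty],\quad \frac dp+\frac2q<2+\alpha,\quad b\in L^q_TH^\alpha_p,\quad \operatorname{div}b=0. \tag{H}
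$$

Let $(\phi_n)$ be any sequence of smooth probability densities with supports shrinking to $\{0\}$, and put $b_n(t)=b(t)*\phi_n$. Following [HZ, Definition 1.1], a *weak solution* consists of a continuous adapted process $X$ and a Brownian motion $W$ on a filtered probability space such that, for $t\le T$,
$$
X_t=X_0+A_t+\sqrt2\,W_t,\qquad A_t=\lim_{n\to\infty}\int_0^tb_n(s,X_s)\,ds\quad\text{in }L^2 .
$$

Let $\Omega=C([0,T];\mathbb R^d)$, with canonical process $w$ and filtration $(\mathcal F_t)$. Let $\mathbb P^n_\mu$ be the law on $\Omega$ of the solution with drift $b_n$ and initial law $\mu$. Let $\mathcal B$ be the space of tempered vector distributions $c$ with
$$
\|c\|_{\mathcal B}:=\sup_{\varphi\in C_c^\infty}\|c\cdot\nabla\varphi\|_{H^{-1}}/\|\varphi\|_{H^1}<\infty .
$$

**Theorem.** Assume (H).

**(E)** For every probability measure $\mu$, the sequence $(\mathbb P^n_\mu)$ is tight, and every limit point is the law of a weak solution with initial law $\mu$. If $\mu$ has an $L^2$ density, this solution has a density $\rho\in L^\infty_TL^2\cap L^2_TH^1$ satisfying $\partial_t\rho=\Delta\rho-\operatorname{div}(b\rho)$ in distributions.

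**(A)** Every subsequence has a further subsequence along which $\mathbb P^n_\mu$ converges weakly for all absolutely continuous $\mu$ simultaneously.

**(B)** For every subsequence $S$ there is a Lebesgue null set $\mathcal N\subset(0,T)$ with the following property. For any $\mu$, if $\mathbb P^n_\mu\to\mathbb P$ along $S$, then
$$
\mathbb E[f(w_t)\mid\mathcal F_s]=\mathbb E[f(w_t)\mid w_s]\qquad\text{for all } s\in[0,T)\setminus\mathcal N,\ t\in[s,T],\ f\in C_b .
$$

**(C)** Suppose also that $b\in L^\infty_T\mathcal B+L^2_TL^2$. Then the whole sequence $\mathbb P^n_\mu$ converges for every absolutely continuous $\mu$, and the limit does not depend on the mollifiers. Moreover, (B) holds with $\mathcal N=\emptyset$.

### Previous work

For $\mu$ with an $L^2$ density, and without the last sentence of (C), this is the supercritical theorem of Hao and Zhang [HZ, Theorem 1.5]. Their separate theorem on subcritical drifts is not treated here.

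The proof in [HZ] starts from a maximum estimate obtained by De Giorgi iteration by Zhang and Zhao [ZZ], who had treated $\alpha=0$. It then solves the singular Kolmogorov equation, proves two Krylov estimates, and obtains tightness by a stopping time argument. For (A)–(C) it introduces a generalized martingale problem and proves it well posed.

Gräfner and Perkowski [GP] (see also [G]) use forward and backward martingales to construct *energy solutions*. They assume that $\mu$ is absolutely continuous and, for example, that $b$ has a stream matrix in $L^q_TL^p$ with $p<\infty$ and $p(\frac12-\frac1q)>1$. They prove uniqueness if, in addition, the stream matrix is bounded or $b\in L^2_TL^2$. Their conditions are dimension-free and allow drifts outside (H), but they do not cover all of (H), nor the class in (C). Chen, Hao and Zhang [CHZ] allow arbitrary initial laws for divergence-free drifts that are logarithmically better than the critical class $L^\infty_TB^{-1}_{\infty,\infty}$.

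### What is new

The simplification comes from three observations.

1. Nash's bound transfers the stationary forward–backward martingale estimate to any initial law, one dyadic time interval at a time. The inequality in (H) makes the resulting series converge. This one estimate gives tightness and identifies the limit.
2. The almost sure Markov property follows from the energy identity by Fatou's lemma and Rellich's theorem.
3. Under the hypothesis of (C), the smooth transition operators are strongly Cauchy in $L^2$, by a direct energy computation.

We therefore need no De Giorgi iteration, no existence or uniqueness theory for the singular Kolmogorov equation, and no auxiliary notion of solution. The proof also gives more than [HZ]:

- existence and (B) hold for every initial law, including point masses;
- (A) and (C) hold for $L^1$ densities;
- in (C) the Markov property holds at every time.

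The forward–backward identity is due to Lyons and Zheng [LZ]. Its use for divergence-free drifts follows [GP], and our cutoff for $p=\infty$ develops the sketch in [GP, Remark 2(iv)]. The usual version of the identity for a fixed starting point involves the logarithmic gradient of the heat kernel (see [K]), which the dyadic argument avoids. Uniqueness of approximation solutions through skew-symmetry is a familiar theme for elliptic equations [Zh, KV].

Besides calculus for smooth drifts, we use only textbook facts: the Burkholder–Davis–Gundy (BDG) inequality, the theorems of Prokhorov and Rellich, smoothing bounds for $e^{t\Delta}$, and Nash's inequality
$$
\|f\|_2^{2+4/d}\le C\|\nabla f\|_2^2\,\|f\|_1^{4/d}.
$$

## 2. Smooth divergence-free drifts

Call a Borel function $f(t,x)$ *regular* if it is smooth in $x$ and $\int_0^T\|\nabla^jf(t)\|_\infty dt<\infty$ for all $j\ge0$. For regular $f$ define, on $\Omega$,
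$$
I(f)=\sup_{t\le T}\Big|\int_0^tf(s,w_s)\,ds\Big| .
$$

In this section $v$ is a regular divergence-free vector field. Let $\mathbb P^v_\mu$ and $P_{s,t}$ be the law and the transition operators of $dX=v(t,X)\,dt+\sqrt2\,dW$.

For a fixed Brownian path, $X-\sqrt2W$ solves an ODE with a divergence-free field. So the flow $X_{s,t}$ is a volume-preserving diffeomorphism, and its derivatives have nonrandom bounds. It follows that $P_{s,t}f=\mathbb Ef(X_{s,t})$ is a contraction on every $L^r$. For $f\in C_c^\infty$, the function $u(s)=P_{s,t}f$ is bounded in every $H^k$ and solves Kolmogorov's equation
$$
\partial_su+\Delta u+v\cdot\nabla u=0,\qquad u(t)=f,
$$
in time-integrated form. (This is classical when $v$ is smooth in time, and follows in general by mollifying $v$ in time.)

Let $\mathbb Q=\int\mathbb P^v_x\,dx$. This is a $\sigma$-finite measure under which each $w_t$ has Lebesgue distribution. Write $\hat{\mathbb Q}$ and $\hat P$ for the same objects with drift $\hat v(t)=-v(T-t)$.

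**Lemma 1.** The image of $\mathbb Q$ under the time reversal $\hat w_t=w_{T-t}$ is $\hat{\mathbb Q}$. In particular $P_{s,t}^*=\hat P_{T-t,T-s}$. Moreover, for all $f\in L^2$ and all $\mu$,
$$
\|P_{s,t}f\|_2^2+2\int_s^t\|\nabla P_{\tau,t}f\|_2^2\,d\tau=\|f\|_2^2, \tag{1}
$$
$$
\mathbb P^v_\mu(w_t\in dy)\le C_d\,t^{-d/2}\,dy\qquad(t>0). \tag{2}
$$

*Proof.* The path $t\mapsto X_{0,T-t}(x)$ solves the equation with drift $\hat v$, Brownian motion $W_{T-t}-W_T$, and starting point $y=X_{0,T}(x)$. For fixed $W$ the change of variables $x\mapsto y$ preserves Lebesgue measure. Averaging over $W$ proves the first claim.

For $f\in C_c^\infty$, multiply Kolmogorov's equation by $u$ and use $\int u\,v\cdot\nabla u=0$. This gives (1), which extends to $L^2$ by density.

For (2) we follow Nash [N]. Take $f\in C_c^\infty$ with $\|f\|_1\le1$ and put $h(s)=\|P_{s,t}f\|_2^2$. By (1) and Nash's inequality, $h'\ge c\,h^{1+2/d}$, so $h(s)\le C(t-s)^{-d/2}$. Thus $\|P_{s,t}\|_{1\to2}\le C(t-s)^{-d/4}$. The same bound for $\hat P$ gives $\|P_{s,t}\|_{2\to\infty}\le C(t-s)^{-d/4}$ by duality. Composing at time $t/2$ yields $|P_{0,t}f|\le Ct^{-d/2}\|f\|_1$. This holds at every point because $P_{0,t}f$ is continuous, and integration against $\mu$ gives (2). ∎

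For a parameter $\kappa>0$, set
$$
[g,F]_r=\Big(\int_0^Tt^{-\kappa}\big(t\|g(t)\|_r^2+\|F(t)\|_r^2\big)\,dt\Big)^{1/2}.
$$

**Lemma 2 (main estimate).** Let $2\le r<\infty$ and $\kappa>d/r$. For every regular function $g$ and regular vector field $F$,
$$
\|I(g+\operatorname{div}F)\|_{L^r(\mathbb P^v_\mu)}\le C\,[g,F]_r .
$$
The constant depends only on $d,r,\kappa,T$, and not on $v$ or $\mu$.

*Proof. Step 1: Lebesgue initial measure.* First let $F\in C_c^\infty(\mathbb R^{1+d};\mathbb R^d)$, and put
$$
M_t=\int_0^tF(s,w_s)\cdot\big(dw_s-v(s,w_s)\,ds\big).
$$
Define $\hat M$ in the same way from $F(T-\cdot)$, $\hat w$ and $\hat v$. Under $\mathbb Q$, conditionally on $w_0$, the process $M$ is a martingale with bracket $2\int_0^t|F(s,w_s)|^2ds$. By Lemma 1, the analogous statement holds for $\hat M$ conditionally on $\hat w_0$.

Consider $M_t+\hat M_T-\hat M_{T-t}$. The two drift integrals cancel. Along a partition $(t_i)$ of $[0,t]$, the Riemann sums of the two Itô integrals add up to
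$$
-\sum_i\big(F(t_{i+1},w_{t_{i+1}})-F(t_i,w_{t_i})\big)\cdot(w_{t_{i+1}}-w_{t_i}).
$$
This converges to minus the quadratic covariation of $F(\cdot,w)$ and $w$. All these limits hold in probability under any probability measure equivalent to $\mathbb Q$. Hence, $\mathbb Q$-almost everywhere,
$$
M_t+\hat M_T-\hat M_{T-t}=-2\int_0^t\operatorname{div}F(s,w_s)\,ds\qquad(t\le T).
$$

Apply BDG to $M$ and $\hat M$, and then Minkowski's inequality in $L^{r/2}(\mathbb Q)$. For $g$, use Minkowski's inequality directly. Since each $w_s$ has Lebesgue distribution,
$$
\|I(g+\operatorname{div}F)\|_{L^r(\mathbb Q)}\le\int_0^T\|g(t)\|_r\,dt+C\Big(\int_0^T\|F(t)\|_r^2\,dt\Big)^{1/2}. \tag{3}
$$
For a general regular $F$, cut off in space and mollify in time. This does not increase the right side of (3), and the functionals $I$ converge on every path. So (3) holds by Fatou's lemma.

*Step 2: any initial law.* Let $J=(\delta,2\delta]\subset(0,T]$ and $I_J=I\big(\mathbf 1_J(g+\operatorname{div}F)\big)$. This functional depends only on $(w_t)_{t\ge\delta}$. By (2) and the Markov property, $\mathbb P^v_\mu\le C\delta^{-d/2}\mathbb Q$ on $\sigma(w_t:t\ge\delta)$. Apply (3) to $(\mathbf 1_Jg,\mathbf 1_JF)$ and use $\int_J\|g\|_r\le(\int_Jt\|g\|_r^2)^{1/2}$:
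$$
\|I_J\|_{L^r(\mathbb P^v_\mu)}\le C\delta^{-d/(2r)}\|I_J\|_{L^r(\mathbb Q)}\le C\delta^{(\kappa-d/r)/2}\,[g,F]_r .
$$
Sum over $\delta=2^{-j}T$, $j\ge1$. ∎

## 3. The drift integrals are uniformly Cauchy

Write $a(t)=\|b(t)\|_{H^\alpha_p}$. Componentwise, we can decompose
$$
b=g+\operatorname{div}F,\qquad \sqrt t\,\|g(t)\|_p+\|F(t)\|_p\le C\,t^{(1+\alpha)/2}a(t). \tag{4}
$$
For $\alpha=-1$ this is the usual description of $(W^{1,p'})'$. (To get jointly measurable $g$ and $F$, apply Hahn–Banach to $b/a$ as a functional on $L^1_TW^{1,p'}$.) For $\alpha>-1$, take
$$
g(t)=e^{t\Delta}b(t),\qquad F(t)=-\int_0^t\nabla e^{s\Delta}b(t)\,ds,
$$
and use the smoothing bound $\|\nabla^je^{s\Delta}f\|_p\le Cs^{(\alpha-j)/2}\|f\|_{H^\alpha_p}$ for $j=0,1$ and $s\le T$.

By (H) we can fix $\kappa$ with
$$
d/p<\kappa<2+\alpha-2/q .
$$
Then (4) and Hölder's inequality give
$$
[g,F]_p^2\le C\int_0^Tt^{1+\alpha-\kappa}a(t)^2\,dt\le C\|b\|^2_{L^q_TH^\alpha_p}. \tag{5}
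$$
In particular $g,F\in L^1_TL^p$, by Cauchy–Schwarz. So $g_n=g*\phi_n$, $F_n=F*\phi_n$ and $b_n=g_n+\operatorname{div}F_n$ are regular, and Section 2 applies to $v=b_n$. We write $P^n_{s,t}$ for the corresponding transition operators.

**Lemma 3.** For every $\mu$,
$$
\varepsilon_{m,k}:=\sup_n\|I(b_m-b_k)\|_{L^2(\mathbb P^n_\mu)}\longrightarrow0\qquad\text{as }m,k\to\infty .
$$

*Proof.* If $p<\infty$, Lemma 2 with $r=p$ gives $\varepsilon_{m,k}\le C[g_m-g_k,F_m-F_k]_p$. This tends to zero by (5) and dominated convergence.

Let $p=\infty$, and fix a finite $r\ge d+4$ with $\kappa>d/r$. Given $x\in\mathbb R^d$ and $R\ge1$, choose $\chi\in C_c^\infty(B_{2R}(x))$ with $0\le\chi\le1$ and $\chi=1$ on $B_R(x)$. Put $b^R_m=\chi g_m+\operatorname{div}(\chi F_m)$, which equals $b_m$ on $B_R(x)$. Since $[\chi g_m,\chi F_m]_r\le CR^{d/r}$, Lemma 2 and Chebyshev's inequality give
$$
\mathbb P^n_x\big(I(b_m^R)\ge R/2\big)\le CR^{d-r}\le CR^{-4}.
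$$
Here and below $C$ is independent of $m,n,x,R$.

Let $E_R=\{\sup_t|w_t-x|\ge R\}$. On $E_R$, the equation at the first exit time from $B_R(x)$ shows that $I(b_n^R)+\sqrt2\sup_t|W_t|\ge R$, where $W$ is the driving Brownian motion. Hence $\mathbb P^n_x(E_R)\le CR^{-4}$.

Outside $E_R$ we have $I(b_m)=I(b_m^R)$. So $\mathbb P^n_x(I(b_m)\ge R)\le CR^{-4}$ for all $R\ge1$, and therefore $\mathbb E^n_x[I(b_m)^3]\le C$. Using Lemma 2 outside $E_R$ and Hölder's inequality on $E_R$, we get
$$
\sup_n\mathbb E^n_x\big[I(b_m-b_k)^2\big]\le C\,[\chi(g_m-g_k),\chi(F_m-F_k)]_r^2+CR^{-4/3}.
$$
For fixed $x$ and $R$, the first term tends to zero as $m,k\to\infty$, by dominated convergence. So the left side tends to zero for each $x$. It is also uniformly bounded, and we conclude by integrating against $\mu$. ∎

## 4. Proof of the theorem

We use one more elementary fact. Since $p,q\ge2$ and $\alpha\ge-1$, we have $b\in L^2_TH^{-1}_{\rm loc}$, and mollifications converge in this space. Thus
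$$
b_n\cdot\nabla\varphi\to b\cdot\nabla\varphi\quad\text{in }L^2_TH^{-1},\qquad\text{for every }\varphi\in C_c^\infty(\mathbb R^{1+d}). \tag{6}
$$

### Proof of (E)

Define continuous adapted maps $A^m,W^m:\Omega\to\Omega$ by
$$
A^m_t=\int_0^tb_m(s,w_s)\,ds,\qquad w_t=w_0+A^m_t+\sqrt2\,W^m_t .
$$
Under $\mathbb P^n_\mu$, the process $W^n$ is an $(\mathcal F_t)$-Brownian motion.

*Tightness.* Let $\operatorname{osc}_\delta$ denote the modulus of continuity. For every $m$,
$$
\operatorname{osc}_\delta w\le\sqrt2\operatorname{osc}_\delta W^n+\sup_{0\le t-s\le\delta}\int_s^t\|b_m(\tau)\|_\infty\,d\tau+2I(b_n-b_m).
$$
Hence
$$
\lim_{\delta\to0}\limsup_n\mathbb E^n_\mu[\operatorname{osc}_\delta w]\le2\limsup_n\varepsilon_{n,m}.
$$
The right side tends to zero as $m\to\infty$. Since the initial law is fixed, the sequence is tight [B, Theorem 7.3].

*The equation.* Let $\mathbb P^n_\mu\to\mathbb P$ along a subsequence. The functional $I(b_m-b_k)$ is continuous and nonnegative, so $\|I(b_m-b_k)\|_{L^2(\mathbb P)}\le\varepsilon_{m,k}$. The full sequences $A^m$ and $W^m$ therefore converge, uniformly in time and in mean square, to continuous processes $A$ and $W$. These are adapted to the augmented filtration, and $w=w_0+A+\sqrt2W$.

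Let $s<t$ and $\xi\in\mathbb R^d$. Let $G$ be continuous and $\mathcal F_s$-measurable, with $|G|\le1$. Comparing $W^m$ with $W^n$ gives
$$
\Big|\mathbb E^n_\mu\Big[G\Big(e^{i\xi\cdot(W^m_t-W^m_s)}-e^{-|\xi|^2(t-s)/2}\Big)\Big]\Big|\le\sqrt2\,|\xi|\,\varepsilon_{n,m}.
$$
Let $n\to\infty$ along the subsequence, and then $m\to\infty$. This shows that $W$ is a Brownian motion for the augmented filtration under $\mathbb P$. So $(w,W)$ is a weak solution.

*The density.* Suppose $\mu$ has a density $\rho_0\in L^2$. Under $\mathbb P^n_\mu$, the density of $w_t$ is $\rho^n_t=\hat P^n_{T-t,T}\rho_0$. By (1) for the reversed drift, $\rho^n$ is bounded in $L^\infty_TL^2\cap L^2_TH^1$. Since the marginals converge along the subsequence, those of $\mathbb P$ have densities $\rho$ in the same space. Moreover $\rho^n_t\rightharpoonup\rho_t$ in $L^2$ for each $t$, and $\rho^n\rightharpoonup\rho$ in $L^2_TH^1$.

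For $\varphi\in C_c^\infty(\mathbb R^d)$, Itô's formula gives
$$
\langle\varphi,\rho^n_t\rangle=\langle\varphi,\rho_0\rangle+\int_0^t\langle\Delta\varphi+b_n\cdot\nabla\varphi,\rho^n_s\rangle\,ds .
$$
By (6) we can pass to the limit, which gives the Fokker–Planck equation. ∎

### Proof of (A)

By tightness and a diagonal argument, choose a further subsequence along which $\mathbb P^n_\rho$ converges for each $\rho$ in a countable $L^1$-dense set of probability densities. For $\Psi\in C_b(\Omega)$,
$$
|\mathbb E^n_\rho\Psi-\mathbb E^n_{\rho'}\Psi|\le\|\Psi\|_\infty\|\rho-\rho'\|_1 .
$$
So $\mathbb E^n_\rho\Psi$ converges along this subsequence for every density $\rho$. Together with tightness, this proves (A). ∎

### Proof of (B)

Fix a countable set $\mathcal D\subset C_c^\infty$ that is dense in $C_0(\mathbb R^d)$. Let $\mathcal N$ consist of those $s\in(0,T)$ such that, for some $f\in\mathcal D$ and some rational $t\in(s,T)$, the sequence $(P^n_{s,t}f)_{n\in S}$ has no subsequence converging in $L^1_{\rm loc}$. By (1) and Fatou's lemma,
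$$
\int_0^t\liminf_{n\in S}\|P^n_{s,t}f\|_{H^1}^2\,ds<\infty .
$$
So the integrand is finite for almost every $s$, and $\mathcal N$ is null by Rellich's theorem.

The Markov property at $s=0$ is trivial. Let $s\in(0,T)\setminus\mathcal N$, let $f\in\mathcal D$, and let $t\in(s,T)$ be rational. Pass to a subsequence of $S$ along which $u_n=P^n_{s,t}f$ converges in $L^1_{\rm loc}$ to a Borel function $u$, with $|u_n|,|u|\le\|f\|_\infty$. The laws of $w_s$ under $\mathbb P$ and the $\mathbb P^n_\mu$ form a tight family, and by (2) their densities are at most $Cs^{-d/2}$. Hence, along this subsequence,
$$
\eta_m:=\mathbb E|u_m-u|(w_s)+\sup_n\mathbb E^n_\mu|u_m-u|(w_s)\longrightarrow0 .
$$

Let $G$ be continuous and $\mathcal F_s$-measurable, with $|G|\le1$. The Markov property of $\mathbb P^n_\mu$ gives $\mathbb E^n_\mu[Gf(w_t)]=\mathbb E^n_\mu[Gu_n(w_s)]$, so
$$
\big|\mathbb E^n_\mu\big[G\,(f(w_t)-u_m(w_s))\big]\big|\le\eta_n+\eta_m .
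$$
The integrand is bounded and continuous. Letting $n\to\infty$ and then $m\to\infty$ gives $\mathbb E[f(w_t)\mid\mathcal F_s]=u(w_s)$. This proves the required identity for these $f$ and $t$. It extends to all $f\in C_b$ and $t\in[s,T]$ by bounded convergence and continuity of the paths. ∎

### Proof of (C)

Write $b=b'+b''$, with $\|b'(\tau)\|_{\mathcal B}\le K$ for almost every $\tau$ and $b''\in L^2_TL^2$. The $\mathcal B$-norm is translation invariant, so mollification does not increase it. Therefore
$$
\Big|\int\psi\,b_n(\tau)\cdot\nabla\varphi\,dx\Big|\le\|\varphi\|_{H^1}\big(K\|\psi\|_{H^1}+\|b''(\tau)\|_2\|\psi\|_\infty\big) \tag{7}
$$
for test functions $\varphi,\psi$. Since $b_n(\tau)$ is bounded, this extends by approximation to $\varphi\in H^1$ and $\psi\in H^1\cap L^\infty$.

*Step 1: $P^n_{s,t}$ converges strongly on $L^2$ for all $s<t$.* These operators are contractions, so it suffices to consider $f\in C_c^\infty$. Put $u_n(\tau)=P^n_{\tau,t}f$ and $\mathcal H=L^2(s,t;H^1)$. The sequence $u_n$ is bounded in $L^\infty$ and, by (1), in $\mathcal H$. Define
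$$
\beta_n(y,u_k)=\int_s^t\!\!\int u_k\,b_n\cdot\nabla y\,dx\,d\tau,\qquad y\in\mathcal H .
$$

By (7), $|\beta_n(y,u_k)|\le C\|y\|_{\mathcal H}$ uniformly in $n$ and $k$. By (6), if $y$ is a test function, then $\beta_n(y,u_k)$ converges as $n\to\infty$, uniformly in $k$. By density the same holds for every $y\in\mathcal H$. So there are bounded linear functionals $\beta(\cdot,u_k)$ on $\mathcal H$ such that
$$
e_n(y):=\sup_k|(\beta_n-\beta)(y,u_k)|\longrightarrow0\qquad\text{for every }y\in\mathcal H .
$$
Since $\operatorname{div}b_n=0$, we have $\beta_n(u_m,u_k)=-\beta_n(u_k,u_m)$. The same then holds for $\beta$.

Subtract the Kolmogorov equations for $u_n$ and $u_m$, multiply by $u_n-u_m$, and integrate. Dropping the gradient term and using skew-symmetry, we obtain
$$
\begin{aligned}
\tfrac12\|u_n(s)-u_m(s)\|_2^2&\le\beta_n(u_m,u_n)+\beta_m(u_n,u_m)\\
&=(\beta_n-\beta)(u_m,u_n)+(\beta_m-\beta)(u_n,u_m).
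\end{aligned}
$$

Choose a subsequence along which $u_m\rightharpoonup u$ in $\mathcal H$. Let $m\to\infty$ along it, with $n$ fixed. The first term tends to $(\beta_n-\beta)(u,u_n)$, which is at most $e_n(u)$. The second is at most $e_m(u_n)$, which tends to zero. The triangle inequality through $u_m(s)$ now gives, for all $n$ and $k$,
$$
\|u_n(s)-u_k(s)\|_2\le\sqrt{2e_n(u)}+\sqrt{2e_k(u)} .
$$
So the whole sequence $P^n_{s,t}f$ is Cauchy in $L^2$. In particular, the set $\mathcal N$ in the proof of (B) is empty.

*Step 2: the laws converge.* Let $0\le t_1<\dots<t_j\le T$ and $f_1,\dots,f_j\in C_c^\infty$. Then
$$
\mathbb E^n_\mu\prod_{i=1}^jf_i(w_{t_i})=\int P^n_{0,t_1}\Big(f_1\,P^n_{t_1,t_2}\big(f_2\cdots P^n_{t_{j-1},t_j}f_j\big)\Big)\,d\mu .
$$
The integrands are uniformly bounded, and they converge in $L^2(dx)$ by Step 1. So the integrals converge whenever $\mu$ is absolutely continuous. All limit points of the tight sequence $\mathbb P^n_\mu$ thus have the same finite-dimensional distributions, and the sequence converges.

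Finally, interlacing two sequences of mollifiers gives another admissible sequence, to which this conclusion applies. Hence the two limits agree. ∎

**Remark.** Let $(\alpha,p,q)$ be as in (H) with $p<\infty$, and let $f\in L^q_TH^\alpha_p$ be regular. Decompose $f$ as in (4), apply Lemma 2 and (5) to $f*\phi_m$, and use Fatou's lemma. This gives
$$
\Big\|\sup_{t\le T}\Big|\int_0^tf(s,w_s)\,ds\Big|\Big\|_{L^p(\mathbb P^n_\mu)}\le C\|f\|_{L^q_TH^\alpha_p},
$$
with $C$ independent of $b$, $n$ and $\mu$. Hao and Zhang note in [HZ, Remark 5.6] that their method does not allow the supremum in time inside the expectation.

## References

[B] P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.

[CHZ] Z. Chen, Z. Hao and X. Zhang, *Well-posedness for SDEs with logarithmical critical distributional drifts*, arXiv:2609.02022.

[G] L. Gräfner, *Energy solutions to SDEs with supercritical distributional drift: an extension and weak convergence rates*, arXiv:2407.09222.

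[GP] L. Gräfner and N. Perkowski, *Weak well-posedness of energy solutions to singular SDEs with supercritical distributional drift*, arXiv:2407.09046.

[HZ] Z. Hao and X. Zhang, *SDEs with supercritical distributional drifts*, Comm. Math. Phys. 406 (2025); arXiv:2312.11145. Numbering follows the arXiv version.

[K] T. Klimsiak, *On time-dependent functionals of diffusions corresponding to divergence form operators*, arXiv:1003.5484.

[KV] D. Kinzebulatov and R. Vafadar, *On divergence-free (form-bounded type) drifts*, arXiv:2209.04537.

[LZ] T. J. Lyons and W. Zheng, *A crossing estimate for the canonical process on a Dirichlet space and a tightness result*, Astérisque 157–158 (1988), 249–271.

[N] J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958), 931–954.

[Zh] V. V. Zhikov, *Remarks on the uniqueness of a solution of the Dirichlet problem for second-order elliptic equations with lower-order terms*, Funct. Anal. Appl. 38 (2004), 173–183.

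[ZZ] X. Zhang and G. Zhao, *Stochastic Lagrangian path for Leray's solutions of 3D Navier–Stokes equations*, Comm. Math. Phys. 381 (2021), 491–525.
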